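\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bor}{\mathfrak{b}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uqg}{U_q(\g)}
\newcommand{\uqgm}{U_{q^{-1}}(\g)}
\newcommand{\uqb}{U_q(\bor)}
\newcommand{\uqbm}{U_{q^{-1}}(\bor)}

\begin{document}

\title[Pinet's functor and highest $\ell$-weights]{A direct proof that Pinet's functor exchanges\\ the categories $\OO^+$ and $\OO^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
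Pinet constructed a functor $\F_q$ between the categories $\OO$ of the Borel subalgebras of the untwisted quantum loop algebras $\uqgm$ and $\uqg$. He showed that it inverts highest $\ell$-weights up to a uniform spectral shift, and hence exchanges the Hernandez--Leclerc subcategories $\OO^+$ and $\OO^-$. We give a short proof by linear algebra. Each component of a highest $\ell$-weight is a matrix coefficient of the resolvent of one operator. Replacing $q$ by $q^{-1}$ perturbs this operator by a map of rank at most one, and the resolvent identity then gives the inversion. The proof treats all types and all $\ell$-weights at once, and it does not use $q$-characters, finite-dimensional representations of $\uqg$ or Hernandez--Leclerc's duality.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:Intro}

Let $\uqg$ be an untwisted quantum loop algebra, where $q\in\C^\times$ is not a root of unity, and let $\uqb$ be its Borel subalgebra. Hernandez and Jimbo \cite{hj} attached to $\uqb$ a category $\OO_q$. Its simple objects $L_q(\Psi)$ are labelled by tuples $\Psi=(\Psi_i(z))_{i\in I}$ of rational functions, one for each node of the underlying finite Dynkin diagram. The prefundamental representations $L_{i,a}^{\pm,q}$ are those for which $\Psi_i(z)=(1-az)^{\pm1}$ and the other components are $1$. Together with the finite-dimensional modules, each of these two families gives rise to a subcategory $\OO_q^\pm$, introduced by Hernandez and Leclerc \cite{hl}.

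The two subcategories have isomorphic Grothendieck rings \cite{hl}, but their modules behave quite differently. For instance, Hernandez's construction of $R$-matrices \cite{her} applies only to $\OO_q^-$. Pinet \cite{pin} related them by the pullback $\F_q$ along the algebra isomorphism $\sigma_q:\uqg\to\uqgm$ defined on Drinfeld--Jimbo generators by
\begin{equation}\label{eq:sigma}
\sigma_q(e_i)=-k_i^{-1}e_i,\qquad \sigma_q(f_i)=-f_ik_i,\qquad \sigma_q(k_i)=k_i^{-1}\qquad(0\le i\le n).
\end{equation}
His main result, from which he obtains $R$-matrices for $\OO_q^+$, is the following.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{pin}}]\label{thm:main}
The functor $\F_q:\OO_{q^{-1}}\to\OO_q$ is an exact equivalence with $\F_q(V\otimes W)\simeq\F_q(W)\otimes\F_q(V)$ for all $V,W$. It carries $\OO_{q^{-1}}^\pm$ onto $\OO_q^\mp$, and there is one scalar $\gamma\in\C^\times$ such that
$$\F_q(L_{i,a}^{\pm,q^{-1}})\simeq L_{i,a\gamma}^{\mp,q}\qquad\text{for all } i\in I\text{ and }a\in\C^\times.$$
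\end{theorem}

The first sentence is formal. The rest follows from the next statement, which is proved for rational $\Psi$ in \cite[Section 3.2]{pin}.

\begin{theorem}\label{thm:inv}
There is $\gamma\in\C^\times$ such that, for every $\ell$-weight $\Psi$, rational or not,
$$\F_q(L_{q^{-1}}(\Psi))\simeq L_q(\Psi^\vee),\qquad\text{where }\ \Psi_i^\vee(z)=\Psi_i(\gamma z)^{-1}.$$
\end{theorem}

The difficulty is that $\sigma_q$ is given on Drinfeld--Jimbo generators, whereas $\ell$-weights are eigenvalues of Drinfeld generators. The proof in \cite{pin} is therefore indirect. It shows with $q$-characters that the map induced on $\ell$-weights is multiplicative. It then identifies the images of the fundamental representations from their lowest $\ell$-weights \cite{fm}, and passes to prefundamental representations through a $q$-difference equation. This leaves a shift $\gamma_i$ at each node. These shifts are compared by combining Hernandez--Leclerc's duality, a reducibility criterion from \cite{fm} and the generic simplicity of tensor products.

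We compute the highest $\ell$-weight directly instead. The subalgebra $A$ generated by $e_0,\dots,e_n$ is the same for $q$ and $q^{-1}$, so it contains two families of normalized Drinfeld generators. We compare them in three steps.
\begin{itemize}
\item[1.] The two versions of $x_{i,1}^-$ are proportional near the top of a highest $\ell$-weight module, because roots of a simple Lie algebra have multiplicity one (Lemma \ref{lem:degone}).
\item[2.] The two versions of $\Psi_i(z)/\Psi_i(0)$ then take the form $1+ze(1-zT)^{-1}y$ and, after rescaling $z$, $1-ze(1-z(T-ye))^{-1}y$. Such series are inverse to each other (Proposition \ref{prop:inv}).
\item[3.] One commutator shows that adjacent nodes have the same rescaling (Lemma \ref{lem:shift}).
\end{itemize}
The only outside input is the Drinfeld relations and the three standard facts (F1)--(F3) of Section \ref{sec:prelim}. None of these concerns $\sigma_q$, and no result of \cite{pin} is assumed.

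\begin{rem}
The identity in Step 2 is the Sherman--Morrison formula \cite{sm}, in the form used to invert transfer functions in systems theory \cite{bgk}. Reading $\Psi_i(z)$ from the weight spaces next to the top one goes back at least to the proof of rationality in \cite[Section 3]{hj}. The behaviour of root vectors under $q\mapsto q^{-1}$ is studied in much greater depth in the theory of affine canonical bases \cite{bcp,bn}, which we do not need. In type A, a related functor was obtained by Zhang \cite{zh} from the RTT realization (see \cite[Section 1]{pin}). More recently, Hernandez--Leclerc's duality was extended at the level of Grothendieck rings for simply-laced shifted Yangians \cite[Section 12]{kllpw}. We know of no proof of Theorem \ref{thm:main} in general type other than that of \cite{pin}.
\end{rem}

Section \ref{sec:prelim} fixes the notation and states the facts that we quote. Section \ref{sec:F} proves Theorems \ref{thm:main} and \ref{thm:inv}. Section \ref{sec:R} recalls how the $R$-matrices of $\OO_q^+$ follow.

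\section{Borel subalgebras and their category $\OO$}\label{sec:prelim}

Our conventions are those of \cite{hj,pin}. Everything in this section holds equally with $q^{-1}$ in place of $q$.

\subsection{The algebras}
Let $(C_{i,j})_{0\le i,j\le n}$ be the Cartan matrix of $\g$, with symmetrizing integers $d_i$ and Kac labels $a_i$. Put $q_i=q^{d_i}$ and $I=\{1,\dots,n\}$. Let $\dot\g$ be the underlying simple Lie algebra, with simple roots $\alpha_i$ ($i\in I$), root lattice $Q$, positive cone $Q^+$ and highest root $\theta=\sum_{i\in I}a_i\alpha_i$. We set $\alpha_0=-\theta$, so that the invariant form satisfies $(\alpha_i,\alpha_j)=d_iC_{i,j}$ for $0\le i,j\le n$.

The subalgebra $\uqb\subseteq\uqg$ is generated by the $e_i$ and $k_i^{\pm1}$ for $0\le i\le n$. The $k_i$ commute, and we have $\prod_{i=0}^nk_i^{a_i}=1$, $k_ie_jk_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j$ and the Serre relations
\begin{equation}\label{eq:serre}
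\sum_{r=0}^{1-C_{i,j}}(-1)^re_i^{(1-C_{i,j}-r)}e_je_i^{(r)}=0\qquad(i\ne j),
\end{equation}
where $e_i^{(r)}=e_i^r/[r]_{q_i}!$ and $[r]_t=(t^r-t^{-r})/(t-t^{-1})$. The coproduct is given by $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$ and $\Delta(k_i)=k_i\otimes k_i$. We grade $\uqb$ by $Q\times\Z$, with $\deg e_i=(\alpha_i,\delta_{i,0})$ and $\deg k_i=0$. For $a\in\C^\times$, the Hopf automorphism $\tau_a$ multiplies elements of degree $(\alpha,m)$ by $a^m$, and $V(a)$ denotes the pullback of a module $V$ by $\tau_a$.

Let $x_{i,m}^\pm$ and $\phi_i^+(z)=\sum_{m\ge0}\phi_{i,m}^+z^m=k_i\exp\big((q_i-q_i^{-1})\sum_{m>0}h_{i,m}z^m\big)$, for $i\in I$, be the Drinfeld generators. We define them through Beck's isomorphism \cite{beck}, possibly rescaled by some $\tau_a$. These choices may be made independently for $q$ and $q^{-1}$, and they affect only the value of $\gamma$. We have $x_{i,0}^+=e_i$, $\deg x_{i,m}^\pm=(\pm\alpha_i,m)$ and $\deg\phi_{i,m}^+=(0,m)$. The $\phi_{i,m}^+$ commute with one another. The other Drinfeld relations that we use are $k_ix_{i,m}^\pm k_i^{-1}=q_i^{\pm2}x_{i,m}^\pm$ and
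\begin{equation}\label{eq:drinfeld}
[x_{i,m}^+,x_{i,1}^-]=\frac{\phi_{i,m+1}^+}{q_i-q_i^{-1}},\qquad [h_{j,1},x_{i,m}^+]=[C_{j,i}]_{q_j}\,x_{i,m+1}^+\qquad(m\ge0).
\end{equation}
We quote two facts about these algebras.

\begin{itemize}
\item[(F1)] The subalgebra $A\subseteq\uqb$ generated by $e_0,\dots,e_n$ has \eqref{eq:serre} as defining relations \cite[4.21]{jan}. It contains $k_i^{-1}x_{i,1}^-$ for all $i\in I$.
\item[(F2)] Let $\dot A$ be the positive part of $U_q(\dot\g)$, with generators $e_j$ ($j\in I$). Then
$$\textstyle\dot A\big/\sum_{j\in I}\dot A\,e_j^{1-C_{j,0}},$$
with $1$ placed in weight $-\theta$, has the character of the adjoint representation of $\dot\g$.
\end{itemize}
The second part of (F1) holds because $k_i^{-1}x_{i,1}^-$ is a multiple of Beck's real root vector $T_{\omega_i}T_i^{-1}(e_i)$; see \cite{beck}, and compare \cite[Lemma 1.5]{bcp}. Since $-C_{j,0}=\theta(\alpha_j^\vee)$, (F2) is the usual presentation of the simple $U_q(\dot\g)$-module of lowest weight $-\theta$, together with Weyl's character formula; see \cite[Chapter 5]{jan}, \cite[Section 10.1]{cp} and \cite{apw}.

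It is convenient to normalize the Drinfeld generators as follows:
$$x_{i,m}=x_{i,m}^+,\qquad y_i=(q_i-q_i^{-1})\,x_{i,1}^-k_i^{-1},\qquad \psi_i(z)=k_i^{-1}\phi_i^+(z)=1+\sum_{m>0}\psi_{i,m}z^m.$$
Multiply the first relation in \eqref{eq:drinfeld} on the right by $(q_i-q_i^{-1})k_i^{-1}$, and use $\psi_{j,1}=(q_j-q_j^{-1})h_{j,1}$ in the second. For $i,j\in I$ and $m\ge0$, we get
\begin{align}
\psi_{i,m+1}&=x_{i,m}\,y_i-q_i^2\,y_i\,x_{i,m},\label{eq:R1}\\
[\psi_{j,1},x_{i,m}]&=\big(q_j^{C_{j,i}}-q_j^{-C_{j,i}}\big)\,x_{i,m+1}.\label{eq:R2}
\end{align}
By (F1), $y_i\in A$. These two relations then show in turn that $\psi_{i,1}$, all the $x_{i,m}$ with $m\geq 0$ and all the $\psi_{i,m}$ lie in $A$.

\subsection{Highest $\ell$-weight modules}
An \emph{$\ell$-weight} is a tuple $\Psi=(\Psi_i(z))_{i\in I}$ of invertible elements of $\C[[z]]$. A $\uqb$-module has \emph{highest $\ell$-weight} $\Psi$ if it is generated by a vector $v\ne0$ such that $e_iv=0$ and $\phi_i^+(z)v=\Psi_i(z)v$ for all $i\in I$. Our last quoted fact is \cite[Lemma 3.3 and Proposition 3.4]{hj}.

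\begin{itemize}
\item[(F3)] For every $\ell$-weight $\Psi$ there is, up to isomorphism, a unique simple module $V=L_q(\Psi)$ of highest $\ell$-weight $\Psi$. Its weight decomposition has the form $V=\bigoplus_{\beta\in Q^+}V^\beta$ with $V^0=\C v$. An element of degree $(\alpha,m)$ maps $V^\beta$ to $V^{\beta-\alpha}$, where $V^\beta=0$ for $\beta\notin Q^+$.
\end{itemize}

A module belongs to $\OO_q$ if it is a direct sum of finite-dimensional joint eigenspaces of $(k_i)_{i\in I}$, and its eigenvalues lie in finitely many sets of the form
$$D_q(\lambda)=\big\{(\lambda_i\,q^{-(\alpha_i,\beta)})_{i\in I}\ \big|\ \beta\in Q^+\big\},\qquad\lambda\in(\C^\times)^I.$$
For $i\in I$ and $a\in\C^\times$, let $\Psi_{i,a}$ and $Y_{i,a}^{(q)}$ be the $\ell$-weights whose $i$th components are respectively
$$1-az\qquad\text{and}\qquad q_i\,\frac{1-aq_i^{-1}z}{1-aq_iz},$$
and whose other components are $1$. Thus $L_{i,a}^{\pm,q}=L_q(\Psi_{i,a}^{\pm1})$. Let $M_q^+$ (resp.\ $M_q^-$) be the monoid generated by the constant $\ell$-weights, the $Y_{i,a}^{(q)}$ and the $\Psi_{i,a}$ (resp.\ the $\Psi_{i,a}^{-1}$). The full subcategory $\OO_q^\pm\subseteq\OO_q$ consists of the modules all of whose simple constituents have highest $\ell$-weight in $M_q^\pm$ \cite[Definition 3.9]{hl}.

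\section{The functor and its action on $\ell$-weights}\label{sec:F}

\subsection{Formal properties}
The map \eqref{eq:sigma} is the anti-isomorphism $\uqg\to\uqgm$ that fixes the Drinfeld--Jimbo generators, followed by the antipode. It is therefore an algebra isomorphism. It restricts to a graded isomorphism $\uqb\to\uqbm$, with inverse $\sigma_{q^{-1}}$. The following observations are those of \cite[Section 3.1]{pin}; we include the short proof.

\begin{prop}\label{prop:formal}
The pullback $\F_q=\sigma_q^*$ restricts to an isomorphism of categories $\OO_{q^{-1}}\to\OO_q$. A module $V$ and its image $\F_q(V)$ have the same submodules, and $\F_q(V(a))=\F_q(V)(a)$. The flip $P:v\otimes w\mapsto w\otimes v$ is an isomorphism $\F_q(V\otimes W)\to\F_q(W)\otimes\F_q(V)$.
\end{prop}

\begin{proof}
The pullback inverts the eigenvalues of the $k_i$, and inversion maps $D_{q^{-1}}(\lambda)$ onto $D_q(\lambda^{-1})$. This gives the first claim. The next two hold because $\sigma_q$ is bijective and graded. Finally, $\sigma_q(k_i)$ is group-like and
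$$\Delta(\sigma_q(e_i))=\sigma_q(e_i)\otimes\sigma_q(k_i)+1\otimes\sigma_q(e_i),$$
so that $\Delta\circ\sigma_q=(\sigma_q\otimes\sigma_q)\circ\Delta^{\mathrm{op}}$ on $\uqb$.
\end{proof}

\subsection{Two families of Drinfeld generators}
The relations \eqref{eq:serre} do not change when $q$ is inverted. By (F1), we may thus regard the same algebra $A$ as a subalgebra of both $\uqb$ and $\uqbm$. We keep the notation $x_{i,m},y_i,\psi_{i,m}$ for the elements of $A$ defined using $q$, and we write $x_{i,m}',y_i',\psi_{i,m}'$ for those defined using $q^{-1}$. The primed elements satisfy \eqref{eq:R1} and \eqref{eq:R2} with $q$ replaced by $q^{-1}$, and $x_{i,0}'=x_{i,0}=e_i$.

\begin{lem}\label{lem:kappa}
Set $\kappa=\prod_{i=0}^n(-q_i)^{a_i}$. Then $\sigma_q(x)=\kappa^mx$ for every $x\in A$ of degree $(0,m)$. In particular, $\sigma_q(\psi_i(z))=\psi_i(\kappa z)$.
\end{lem}

\begin{proof}
We may assume that $x=e_{i_1}\cdots e_{i_r}$. Each $e_i$ then occurs $ma_i$ times. In $\uqbm$ we have $e_ik_j^{-1}=q^{-(\alpha_i,\alpha_j)}k_j^{-1}e_i$ and $k_{i_1}\cdots k_{i_r}=1$, whence
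$$\sigma_q(x)=(-1)^rq^{-N}x,\qquad\textstyle N=\sum_{p<p'}(\alpha_{i_p},\alpha_{i_{p'}}).$$
The vector $\sum_p\alpha_{i_p}$ is zero, and expanding its square gives $-N=\sum_pd_{i_p}$.
\end{proof}

Consider the graded left ideal $J=\sum_{j\in I}Ae_j$ of $A$. It annihilates highest $\ell$-weight vectors, for either value of the quantum parameter.

\begin{lem}\label{lem:degone}
For each $i\in I$ there is $b_i\in\C^\times$ such that $y_i'+b_iy_i\in J$. On any module $V=L_{q^{-1}}(\Psi)$, the elements $y_i'$ and $-b_iy_i$ agree on both $V^0$ and $V^{\alpha_i}$.
\end{lem}

\begin{proof}
A monomial containing $e_0$ exactly once lies in $J$ unless it ends with $e_0$. So the $\dot A$-linear map $\dot A\to A/J$, $x\mapsto xe_0+J$, is onto the part of $\Z$-degree one. By \eqref{eq:serre}, it kills $e_j^{1-C_{j,0}}$ for every $j\in I$. Hence (F2) gives $\dim(A/J)_{(\alpha,1)}\le\dim\dot\g_\alpha$ for all $\alpha\in Q$, and in particular
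\begin{equation}\label{eq:dims}
\dim(A/J)_{(-\alpha_i,1)}\le1,\qquad A_{(-2\alpha_i,1)}\subseteq J.
\end{equation}
We have $y_i\notin J$, since \eqref{eq:R1} gives $e_iy_iv=\psi_{i,1}v\ne0$ for the highest $\ell$-weight vector $v$ of $L_q(\Psi_{i,1})$. Likewise $y_i'\notin J$. Both elements have degree $(-\alpha_i,1)$, so the existence of $b_i$ follows from \eqref{eq:dims}.

Now write $y_i'+b_iy_i=\sum_{j\in I}u_je_j$ with $u_j\in A$ of degree $(-\alpha_i-\alpha_j,1)$. This element kills $V^0$. It also kills $V^{\alpha_i}$. Indeed, $e_jV^{\alpha_i}=0$ for $j\ne i$, and $u_ie_iV^{\alpha_i}\subseteq u_iV^0=0$ because $u_i\in J$ by \eqref{eq:dims}.
\end{proof}

\subsection{Inversion of highest $\ell$-weights}
Let $V=L_{q^{-1}}(\Psi)$, with highest $\ell$-weight vector $v$. Both $\psi_i(z)$ and $\psi_i'(z)$ act on the line $V^0=\C v$ by scalar series. The next result says that these series are inverse to each other, up to rescaling.

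\begin{prop}\label{prop:inv}
For every $i\in I$, we have $\psi_i(z)\,\psi_i'(z/b_i)\,v=v$.
\end{prop}

\begin{proof}
Write $t=q_i$, $b=b_i$, $e=e_i$, $y=y_i$ and $W=V^{\alpha_i}$. Define $s\in\C$ by $eyv=sv$. By \eqref{eq:R1}, $\psi_{i,1}=ey-t^2ye$, so $\psi_{i,1}v=sv$. Since $x_{i,m}$ maps $W$ into $\C v$, relation \eqref{eq:R2} with $j=i$ shows that $x_{i,m+1}=x_{i,m}T$ on $W$, where
$$T=\frac{s-ey+t^2ye}{t^2-t^{-2}}\in\operatorname{End}(W).$$
Thus $x_{i,m}=eT^m$ on $W$. As $x_{i,m}v=0$, relation \eqref{eq:R1} gives
$$\psi_{i,m+1}v=eT^myv\qquad(m\ge0).$$

The same computation applies to the primed elements, with $t$ replaced by $t^{-1}$ and $y$ by $y_i'$. It involves $y_i'$ only through its action on $\C v$ and $W$, where it equals $-by$ by Lemma \ref{lem:degone}. So $s$ becomes $-bs$, and $T$ becomes
$$T'=\frac{-b\,(s-ey+t^{-2}ye)}{t^{-2}-t^2}=b\,(T-ye).$$
Therefore $\psi_{i,m+1}'v=-b^{m+1}e(T-ye)^myv$.

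Consider $G=(1-zT)^{-1}$ and $G'=(1-z(T-ye))^{-1}$ in $\operatorname{End}(W)[[z]]$, and define $f,g\in\C[[z]]$ by $z\,eG\,yv=fv$ and $z\,eG'yv=gv$. We have just shown that
$$\psi_i(z)v=(1+f)v\qquad\text{and}\qquad\psi_i'(z/b)v=(1-g)v.$$
The resolvent identity reads $G-G'=z\,G\,ye\,G'$. Applying it to $yv$, and then applying $ze$, gives $f-g=fg$. Hence $(1+f)(1-g)=1$.
\end{proof}

It remains to compare the different nodes.

\begin{lem}\label{lem:shift}
The scalar $b_i$ does not depend on $i\in I$.
\end{lem}

\begin{proof}
Take $V=L_{q^{-1}}(\Psi)$ with $\Psi_l(z)=1+z^2$ for all $l\in I$. Fix $i\in I$ and put $w=y_i'v\in V^{\alpha_i}$. By the primed form of \eqref{eq:R1},
$$e_iw=\psi_{i,1}'v=0\qquad\text{and}\qquad x_{i,1}'w=\psi_{i,2}'v=v.$$
Since also $e_lw=0$ for $l\in I\setminus\{i\}$, we have $Jw=0$. Let $j\in I$. Modulo $J$, relation \eqref{eq:R1} and Lemma \ref{lem:degone} give $\psi_{j,1}'\equiv e_jy_j'\equiv-b_je_jy_j\equiv-b_j\psi_{j,1}$. Thus $\psi_{j,1}'w=-b_j\psi_{j,1}w$.

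Suppose that $C_{j,i}\ne0$, so that $c=q_j^{C_{j,i}}-q_j^{-C_{j,i}}\ne0$. Apply \eqref{eq:R2} with $m=0$ to $w$, for both parameters. Since $e_iw=0$, we obtain
$$c\,x_{i,1}w=-e_i\psi_{j,1}w\qquad\text{and}\qquad c\,x_{i,1}'w=e_i\psi_{j,1}'w.$$
Hence $v=x_{i,1}'w=b_j\,x_{i,1}w$. This holds for $j=i$ and for every neighbour $j\in I$ of $i$, so $b_j=b_i$ for all such $j$. The lemma follows because the Dynkin diagram of $\dot\g$ is connected.
\end{proof}

Let $b$ be the common value of the $b_i$, and set $\gamma=\kappa/b$.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $v$ be a highest $\ell$-weight vector of $V=L_{q^{-1}}(\Psi)$, so that $k_iv=\Psi_i(0)v$ and $\psi_i'(z)v=\Psi_i(0)^{-1}\Psi_i(z)v$. For $i\in I$ we have $\sigma_q(e_i)v=0$. By Lemma \ref{lem:kappa} and Proposition \ref{prop:inv},
$$\sigma_q(\phi_i^+(z))\,v=k_i^{-1}\psi_i(\kappa z)\,v=\frac{1}{\Psi_i(0)}\cdot\frac{\Psi_i(0)}{\Psi_i(\kappa z/b)}\,v=\Psi_i(\gamma z)^{-1}v.$$
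The module $\F_q(V)$ is simple, so it is isomorphic to $L_q(\Psi^\vee)$ by (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first sentence is contained in Proposition \ref{prop:formal}. The map $\Psi\mapsto\Psi^\vee$ is a group automorphism that preserves the set of constant $\ell$-weights and satisfies
$$(\Psi_{i,a}^{\pm1})^\vee=\Psi_{i,a\gamma}^{\mp1},\qquad\big(Y_{i,a}^{(q^{-1})}\big)^\vee=Y_{i,a\gamma}^{(q)}.$$
By Theorem \ref{thm:inv}, the first equality gives the images of the prefundamental representations. Moreover, $\Psi\mapsto\Psi^\vee$ maps $M_{q^{-1}}^\pm$ onto $M_q^\mp$. The simple constituents of $\F_q(V)$ are the images of those of $V$, so $V$ lies in $\OO_{q^{-1}}^\pm$ if and only if $\F_q(V)$ lies in $\OO_q^\mp$.
\end{proof}

The proof also determines $\gamma$: it suffices to compare $y_i$ with $y_i'$ modulo $J$, at any one node.

\begin{example}
For $\g=\widehat{\mathfrak{sl}}_2$, use the identification $e_0=k_1^{-1}x_{1,1}^-$ for both parameters. Then $y_1=(q-q^{-1})q^{-2}e_0$ and $y_1'=(q^{-1}-q)q^2e_0$. Hence $b=q^4$, $\kappa=q^2$ and $\gamma=q^{-2}$. This is the value obtained in \cite[Section 3.2]{pin} from explicit bases of prefundamental representations.
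\end{example}

\section{Application to $R$-matrices}\label{sec:R}

For completeness, we recall how Theorem \ref{thm:main} is used in \cite[Section 4.2]{pin}. Let $u$ be an indeterminate and extend scalars to $\C(u)$, so that $\tau_u$ and $V(u)$ are defined. For simple objects $V',W'$ of $\OO_{q^{-1}}^-$, Hernandez \cite[Section 5]{her} constructed an isomorphism of $\uqbm\otimes\C(u)$-modules
$$R'(u):W'(u)\otimes V'\to V'\otimes W'(u).$$

\begin{cor}[\cite{pin}]
Let $V,W$ be simple objects of $\OO_q^+$. Then $V'=\F_q^{-1}(V)$ and $W'=\F_q^{-1}(W)$ are simple objects of $\OO_{q^{-1}}^-$, and $P\circ R'(u^{-1})\circ P$ is an isomorphism of $\uqb\otimes\C(u)$-modules $V(u)\otimes W\to W\otimes V(u)$.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:main}. By Proposition \ref{prop:formal}, the map $P\circ R'(u^{-1})\circ P$ is an isomorphism $V\otimes W(u^{-1})\to W(u^{-1})\otimes V$. Pull it back by the Hopf automorphism $\tau_u$.
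\end{proof}

\begin{rem}
Pinet also deduces from Theorem \ref{thm:inv}, for $q$ a formal variable, a functorial interpretation of Hernandez--Leclerc's duality \cite[Section 3.4]{pin}. We do not repeat that deduction. The arguments of Section \ref{sec:F} apply without change in this setting, and the duality is no longer needed in order to determine the action of the functor that lifts it.
\end{rem}

\end{document}
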